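\documentclass[a4paper,reqno,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,fullpage,hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\ft}{\widehat}
\newcommand{\wt}{\widetilde}
\newcommand{\ep}{\varepsilon}
\newcommand{\vs}{\varsigma}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\poly}{d^{O(1)}}
\newcommand{\negl}{\mathrm{negl}}
\newcommand{\ba}{\mathbf a}
\newcommand{\cG}{\mathcal G}
\newcommand{\cS}{\mathcal S}
\newcommand{\cT}{\mathcal T}
\newcommand{\cE}{\mathcal E}
\allowdisplaybreaks

\begin{document}
\title{Sphere Packings in High Dimensions with Three Forbidden Intervals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Gon\c calves and Vedana showed that extremal lattices are the densest sphere packings of $\R^{48}$ once one interval of distances between centers is forbidden. We prove a theorem of this kind in every sufficiently large dimension $d$ divisible by $8$. After forbidding \emph{three} explicit intervals, of total length $o(1/d)$ sphere diameters, every even unimodular lattice of minimal squared norm at least $d/18$ has maximal density among all packings, and every optimal periodic packing is an even unimodular lattice. Such lattices always exist. Thus a very thin constraint makes the high-dimensional packing problem exactly solvable, with optimal density $2^{-d+o(d)}$. One interval is enough for periodic packings with a small spectral gap. The proof combines an almost sharp linear programming bound with a rigidity theorem that removes its error. It is not computer-assisted.
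\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}
How densely can equal balls be packed in $\R^d$? The answer is known for $d\le3$ \cite{H} and, thanks to the `magic' functions of \cite{Vi,CKMRV}, for $d=8$ and $24$. For large $d$ not even its exponential rate is known. The best lower bounds \cite{K,GGS} have Minkowski's form $2^{-d+o(d)}$. The upper bound $2^{-0.599d}$ of \cite{KL} has only recently been lowered, to about $2^{-0.604d}$; see \cite{Z} and the references there.

\subsection{Motivation}
A packing by balls of radius $r$ \emph{avoids} $A\subset(1,\infty)$ if no distance between two centers lies in $2rA$. Gon\c calves and Vedana \cite{GV} introduced this notion and proved that extremal even unimodular lattices are optimal in $\R^{48}$ among packings that avoid $(\sqrt{4/3},\sqrt{5/3})$. With a computer they also treated the multiples of $8$ with $d\le1200$ and $d\not\equiv16 \bmod 24$. There they forbid about $d/12$ intervals, and compare only with periodic packings that satisfy a spectral condition. They conjectured that for any even unimodular lattice some finite number of intervals suffices \cite[Conjecture 3]{GV}.

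What makes dimension $48$ appealing is how little has to be forbidden. This suggests two questions.
\begin{itemize}
\item Is this an accident of one dimension, or does a bounded number of intervals suffice as $d\to\infty$?
\item How much must be forbidden before Minkowski's exponent is provably the true one?
\end{itemize}
We show that three very short intervals answer both.

\subsection{Main results}
For an integer $m$ and $a>0$ put $I_m(a)=\big(\sqrt{2m/a},\sqrt{(2m+2)/a}\big)$, and let
$$m_1=\lfloor d^{1.48}\rfloor,\qquad m_2=\lfloor d^{1.50}\rfloor,\qquad m_3=\lfloor d^{1.52}\rfloor .$$
Balls of diameter $\sqrt a$ centered on an even lattice avoid every $I_m(a)$. We write $B_d$ for the unit ball.

\begin{theorem}\label{thm:main}
There is $d_0$ such that the following holds for all $d\ge d_0$ divisible by $8$ and all real $a\ge d/18$. Any sphere packing $X+rB_d$ that avoids $I_{m_1}(a)\cup I_{m_2}(a)\cup I_{m_3}(a)$ has upper density at most
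\begin{equation}\label{eq:bound}
\vol(B_d)\,(\sqrt a/2)^d .
\end{equation}
A periodic packing attains this bound if and only if $\frac{\sqrt a}{2r}X$ is a translate of an even unimodular lattice.
\end{theorem}

By the theorem of Conway and Thompson (see \cite[Ch.~II, \S9]{MH} and \cite[Ch.~7]{CS}), there are even unimodular lattices of minimal squared norm at least $(1-o(1))d/(2\pi e)$, and $2\pi e<18$. Taking this value for $a$, the bound \eqref{eq:bound} is attained in every large dimension divisible by $8$, and it equals $2^{-d+o(d)}$. The three intervals have total length $O(d^{-1.24})$. They lie beyond $d^{0.24}$ diameters, so nothing is assumed about nearby spheres. Theorem \ref{thm:main} also proves \cite[Conjecture 3]{GV}, in a much stronger form, for the lattices it covers.

Under a spectral condition of the type used in \cite[Theorem 2]{GV}, one interval is enough.

\begin{theorem}\label{thm:one}
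Let $d$ and $a$ be as above. Let $X+rB_d$ be a periodic packing that avoids $I_{m_3}(a)$, and suppose that $\frac{\sqrt a}{2r}X$ has a period lattice whose dual has minimal norm at least $d^{1/4}$. Then the density is at most \eqref{eq:bound}, with the same cases of equality.
\end{theorem}

We have not computed $d_0$, which our proof would make enormous. We obtain nothing new about unconstrained packings, or about dimension $48$, and we do not know whether the spectral condition in Theorem \ref{thm:one} can be dropped.

\section{Further main results}
From now on $d=2k$ is a large multiple of $8$, and $C,c>0$ are absolute constants. We write $u=|x|^2$, $v=|\xi|^2$ and $\ft f(\xi)=\int f(x)e^{-2\pi ix\cdot\xi}dx$. The Gaussian $g_t(x)=t^{-k}e^{-\pi u/t}$ has transform $e^{-\pi tv}$. Except in Lemma \ref{lem:crude}, we fix
$$s=2m_3+1,\qquad t_0=\pi s/k\asymp d^{0.52},\qquad Q=\exp(d^{0.05}).$$
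A number is \emph{negligible}, written $\negl$, if it is $O(Q^{-M})$ for every $M$. It is \emph{tiny} if it is $O(d^{-M})$ for every $M$.

A set $X\subset\R^d$ is \emph{separated} if its nonzero squared distances are at least $d/18$. It has a \emph{gap at $s$} if none of them lies in $(s-1,s+1)$. A \emph{grid} is a translate $L$ of an even unimodular lattice $L_0$. For a function $R\ge0$ on $\R^d$ define
$$\|R\|_X=\sup\int\Big|\sum_{x\in X}c_xe^{-2\pi ix\cdot\xi}\Big|^2R(\xi)\,d\xi,\qquad N_X(t)=\|e^{-\pi tv}\|_X,$$
where the supremum is over finitely supported $(c_x)$ with $\sum|c_x|^2=1$. Thus $N_X(t)$ is the norm of the matrix $(g_t(x-x'))_{x,x'\in X}$. It is nonincreasing in $t$, and it can be tested on $c_x\ge0$. We call $X$ \emph{regular} if it is separated and
$$N_X(d^{0.51})\le\exp(d^{0.51}).$$
This only excludes extremely dense clusters. A function $R$ is \emph{negligible} if $\|\,|R|\,\|_X$ is negligible, uniformly over regular $X$. The first two intervals of Theorem \ref{thm:main} serve only to make the packing regular. The third does the real work.

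\begin{theorem}\label{thm:gap}
A periodic regular set with a gap at $s$ has at most one point per unit volume, with equality if and only if it is a grid.
\end{theorem}

There are two ingredients. The first is an almost magic function for a single forbidden interval.

\begin{theorem}\label{thm:F}
There is a real radial Schwartz function $F$ on $\R^d$ such that:
\begin{enumerate}
\item[(i)] $F(0)=1+\negl$ and $\ft F(0)=1+\negl$;
\item[(ii)] $F(x)\le-Q^{-21}g_{t_0}(x)(1-\cos\pi u)$ if $u\ge d/18$ and $|u-s|\ge1$;
\item[(iii)] $\ft F(\xi)\ge Q^{-2}e^{-\pi t_0v}-R(\xi)$, where $R\ge0$ is continuous and negligible;
\item[(iv)] $\sum_{x\in L}|F(x)|(1+|x|^2)e^{|x|/d}\le\poly$ for every separated grid $L$.
\end{enumerate}
\end{theorem}

The second says that approximate integrality forces exact integrality. Let $\gamma=g_{t_0/2}$, and for $w\in\R^d$ put
$$h(w)=\sum_{x\in X}\gamma(x-w),\qquad S(w)=\sum_{x,y\in X\cap(w+dB_d)}\gamma(x-w)\gamma(y-w)\big(1-\cos\pi|x-y|^2\big).$$
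We call $w$ \emph{good} if $|h(w)-1|\le1/Q$ and $S(w)\le1/Q$, and \emph{bad} otherwise.

\begin{theorem}\label{thm:rigid}
Let $X$ be separated with a gap at $s$, and let $w$ be good. Then there is a unique grid $L=L(w)$ with $\sum_{x\in X\cap L}\gamma(x-w)\ge0.9$. Good points at distance at most $1$ have the same grid. Moreover, every $x\in X\setminus L$ with $\big||x-w|^2-s/2\big|\le 4s/\sqrt d$ satisfies
\begin{equation}\label{eq:intruder}
\sum_{y\in X\cap(w+dB_d)}\gamma(y-w)\big(1-\cos\pi|x-y|^2\big)\ge d^{-4}.
\end{equation}
\end{theorem}

Inserted in the linear programming bound of \cite{CE,GV}, the function $F$ gives Theorem \ref{thm:gap} up to a negligible error. Theorem \ref{thm:rigid} lets us charge that error to the defects of the packing, which cost more than they can gain.

Several ideas are borrowed. The factor $1-\cos\pi u$ and the use of complex Gaussians come from \cite{Vi}, although here a series over one parabolic subgroup replaces modular forms. Lemma \ref{lem:crude} combines a minorant of Beurling--Selberg type \cite{Va} with the Bessel function bound for distance-avoiding sets \cite{OV,BPT}. Band-limited minorants were used for gaps in spectra of conformal field theories in \cite{GP}. Sums of $e^{\pi i\omega|x-y|^2}$ over Gaussian windows also appear in \cite{Z}. Passing from a near-crystal to a crystal by a rigidity estimate of Korn type is the strategy of \cite{T}.

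\section{Generalities}
For $\tau=\omega+iy$ with $y>0$, the transform of $g_{1/y}(x)e^{\pi i\omega u}$ is
$$\Gamma_{\omega,y}(\xi)=y^k\tau^{-k}e^{-\pi iv/\tau},\qquad\text{and}\qquad|\Gamma_{\omega,y}|=|\tau|^kg_{|\tau|^2/y}.$$

\begin{lemma}\label{lem:basic}
Let $X$ be separated.
\begin{enumerate}
\item[(a)] $\|g_{1/Y}\|_X\le\sup_{x\in X}\sum_{x'\in X}e^{-\pi|x-x'|^2/Y}\le1+(26Y)^k$.
\item[(b)] If $|\omega|\ge100y$ then $\|\,|\Gamma_{\omega,y}|\,\|_X\le|\tau|^k+e^{-k}$. If $|\omega|\le400y$ then $|\Gamma_{\omega,y}|\le e^{-cv/y}$.
\item[(c)] $N_X(t)\le\sup_w\sum_{x\in X}g_t(x-w)\le e^{0.305d}$ for $t\ge d^{0.1}$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $a=d/18$. A ball of radius $r\ge\sqrt a$ contains at most $(3r/\sqrt a)^d$ points. By partial summation the sum in (a) is at most $1+(9kY/\pi a)^k$. Schur's test gives (a), and (b) follows.

For (c), Jensen's inequality bounds $g_t(x)$ by $e^{\pi a/t}$ times the mean of $g_t$ over $x+\sqrt aB_d$. The number of points of $X$ in a ball of radius $\sqrt a$ is at most one more than the kissing number, hence at most $2^{0.402d}$ by \cite{KL}. The ball has volume $(2\pi e/18)^{k}e^{o(d)}$, and the quotient is at most $e^{0.30495d}$.
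\end{proof}

By (a) and Poisson summation, a separated grid $L$ satisfies
\begin{equation}\label{eq:flat}
\Big|\sum_{x\in L}g_t(x-w)-1\Big|\le(26/t)^k .
\end{equation}
In particular it is regular.

The mean of $e^{2\pi ix\cdot\xi}$ over the sphere $|x|^2=u$ is
\begin{equation}\label{eq:Omega}
\Omega(uv)=\Gamma(k)(\pi\sqrt{uv})^{1-k}J_{k-1}(2\pi\sqrt{uv})=\prod_j(1-4\pi^2uv/j^2).
\end{equation}
Here $j$ runs over the positive zeros of $J_{k-1}$. We use the classical facts $j>k-1$, $\sum j^{-2}=1/(4k)$ and $|J_{k-1}|\le1$.

The next lemma shows that every gap lowers the density of clusters by an exponential factor.

\begin{lemma}\label{lem:crude}
If $X$ is separated and has a gap at some $s\in[d^{1.4},d^{1.6}]$, then
$$N_X(Cs/d)\le\exp\big(Cd^2(\log d)/s\big)+e^{-0.153d}N_X\big(s/(Cd)\big).$$
\end{lemma}
\begin{proof}
Let $p=u-s$, $y=(k-1)/(\pi s)$ and $W(u)=(u/s)^{k-1}e^{-\pi yp}\le1$, with $W=0$ for $u<0$. Define $v_*$ by $2\pi\sqrt{sv_*}=(1-10^{-4})(k-1)$.

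Suppose that $v\le v_*$. By \eqref{eq:Omega} we have $\Omega(sv)\ge e^{-Csv/k}\ge e^{-Ck}$. For $|p|\le10^{-4}s$, the first two $u$-derivatives of $\log(W(u)\Omega(uv))$ are $O(k/s)$ and $O(k/s^2)$. Put $\lambda=C_1k/s$ with $C_1$ large. Then $r(p)=W(u)\Omega(uv)/\Omega(sv)$ satisfies
$$|r(p)|\le e^{\lambda\min(|p|,s)},\qquad r(p)=1+r'(0)p+O(\lambda^2p^2)\quad(|p|\le1/\lambda).$$
With $\beta=1+C_2\lambda$, let $f=f_1f_2$, where
$$f_1(p)=\frac{(1+\cos\pi\beta p)(1-p^2)}{(1-\beta^2p^2)^2},\qquad f_2(p)=\prod_{j=1}^{\lceil\lambda s\rceil}\Big(\frac{\sin(e\lambda p/j)}{e\lambda p/j}\Big)^2 .$$
Both factors are even, and $f\le0$ for $|p|\ge1$. We have $|f_1|\le C/(1+p^2)$, $f_2=1+O(\lambda^2p^2)$ and $f_2\le e^{2-2\lambda\min(|p|,s)}$. Splitting at $|p|=1/\lambda$ gives $\int fr=\int f_1+O(\lambda)$. Poisson summation over the odd multiples of $1/\beta$ gives $\int f_1=\frac{\pi^2}{2\beta}(1-\beta^{-2})$. Hence $\int fr\ge\lambda$ if $C_2$ is large.

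Let $G$ be the positive multiple of $g_{1/y}(x)f(u-s)$ for which $\ft G(\xi)=\int f(p)W(u)\Omega(uv)du$. The multiplier is $\poly$. We have shown that $\ft G\ge\lambda e^{-Csv/k}$ for $v\le v_*$.

For $v\ge v_*$ we use $|J_{k-1}|\le1$ and $W(u)(s/u)^{(k-1)/2}\le e^{\lambda\min(|p|,s)}$. Since $\frac12\log(e/2)=0.15342\ldots$, Stirling's formula gives $|\ft G|\le e^{-0.1533d}$. Also $f(p)=\int\wt f(\omega)e^{\pi i\omega p}d\omega$, with $\wt f$ bounded and supported in $|\omega|\le1+C\lambda\log d$. So Lemma \ref{lem:basic}(b) gives $|\ft G|\le\poly e^{-cv/y}+R$, where $\|R\|_X\le\exp(Ck\lambda\log d)$. Combine the two bounds by $\min(A,B)\le A^{0.999}B^{0.001}$. For large $C$ we obtain, for all $v$,
$$\ft G\ge\lambda e^{-\pi(Cs/d)v}-e^{-0.1531d}e^{-\pi(s/Cd)v}-R .$$
Finally, $\sum c_xc_{x'}G(x-x')\le0$ whenever $c_x\ge0$. The lemma follows.
\end{proof}

We also need the reverse Minkowski theorem \cite[Theorem 1.2]{RS}. Throughout, $\det$ is the Gram determinant. Let $M$ be a Euclidean lattice of rank $r$ whose sublattices all have $\det\ge1$, and let $\theta(Y)=\sum_{m\in M}e^{-\pi|m|^2/Y}$. The theorem says that $\theta(Y)\le3/2$ for $Y=(10(\log r+2))^{-2}$. Put $\kappa=\log^3d$. For $r\le d^2$ it follows, by raising the terms to a power and by Poisson summation respectively, that
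\begin{equation}\label{eq:RM}
\theta(Y)\le1+2^{-1/(\kappa Y)}\quad(Y\le1/\kappa),\qquad\theta(Y)\le\tfrac32(\kappa Y)^{r/2}\quad(Y\ge1/\kappa).
\end{equation}
This applies in particular to even unimodular lattices.

\section{Proof of Theorem \ref{thm:F}}
Put $p=u-s$, $q=v-s$, $b=\pi^2/(2k)$ and $\zeta=d^{-0.9}$. As $s$ is odd, $1-\cos\pi u=1+\cos\pi p$. Near the spheres $u=s$ and $v=s$, the functions $F$ and $\ft F$ will be close to multiples of
$$\frac{u^{1-k}(1+\cos\pi p)}{\sinh b(1+p)\sinh b(1-p)}\qquad\text{and}\qquad\frac{v^{1-k}(1+\cos\pi q)}{\cosh b(1+q)\cosh b(1-q)} .$$

\noindent{\bf Step 1. A functional equation.} For $\eta>0$ and $n\ge0$ put $\eta_n=\eta/(1+2n\eta)$ and
$$r_n(\eta)=\pi(1+2n\eta)^{-k}e^{\pi is(\eta-\eta_n)}\sin\pi\eta_n .$$
We use $r_0(\eta)=\pi\sin\pi\eta$ for all complex $\eta$. With $\eta'=\eta/(1+\eta)$ one has
\begin{equation}\label{eq:shift}
r_{n+1/2}(\eta)=(1+\eta)^{-k}e^{\pi is(\eta-\eta')}r_n(\eta').
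\end{equation}
We shall replace the sums of $r_n$ over integers and over half-integers by analytic functions. Put $z=k\eta$ and write $r_n(\eta)=\frac{\pi^2}kze^{-2nz}\Phi(z,nz)$, where
$$\Phi(z,w)=e^{2w}\Big(1+\frac{2w}k\Big)^{-k}\exp\Big(\frac{2\pi is\,zw}{k(k+2w)}\Big)\frac{\sin(\pi z/(k+2w))}{\pi z/k}=\sum_{j\ge0}a_j(z)w^j .$$
For $|w|\le d^{1/4}$ and $z\in\mathbb C$ we have $|\Phi|\le Ce^{|z|/10}$, so $|a_j(z)|\le Cd^{-j/4}e^{|z|/10}$. Also $a_j(-z)=\overline{a_j(z)}$ for real $z$. The functions
$$T_j(z)=z^{j+1}\Big(-\frac12\frac d{dz}\Big)^j\frac{\coth z}2,\qquad U_j(z)=z^{j+1}\Big(-\frac12\frac d{dz}\Big)^j\frac1{2\sinh z}$$
are even and holomorphic for $|\Im z|<\pi$. For $z>0$ they equal $\sum_nz(nz)^je^{-2nz}$, summed respectively over $n=0,1,2,\dots$ (with $n=0$ halved) and over $n=\frac12,\frac32,\dots$. Let $J=\lfloor d^{0.1}\rfloor$ and
$$\Psi(\eta)=\frac{\pi^2}k\sum_{j=0}^Ja_j(z)T_j(z),\qquad\Theta(\eta)=\frac{\pi^2}k\sum_{j=0}^Ja_j(z)U_j(z).$$
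On the real line, $\Psi(-\eta)=\overline{\Psi(\eta)}$ and $\Theta(-\eta)=\overline{\Theta(\eta)}$. For $0<\eta\le2\zeta$,
$$\Psi=\tfrac12r_0+r_1+r_2+\dots+O(e^{-10d^{0.1}}),\qquad\Theta=r_{1/2}+r_{3/2}+\dots+O(e^{-10d^{0.1}}).$$
Indeed, the Taylor remainders of the terms with $nz\le d^{1/4}/2$ add up to at most $\poly e^{z/10}(J+1)!\,d^{-J/4}$. The other terms, truncated or not, add up to $O(e^{-cd^{1/4}})$. We deduce that
\begin{equation}\label{eq:FE}
\big(\Psi(\eta)-\tfrac12r_0(\eta)\big)(1+\eta)^ke^{-\pi is(\eta-\eta')}=\Theta(\eta')+\negl\qquad(|\eta|\le\zeta).
\end{equation}
For $\eta>0$, sum \eqref{eq:shift} over $n=\frac12,\frac32,\dots$. For $\eta<0$, apply \eqref{eq:shift} at $-\eta'$, note that $(-\eta')'=-\eta$, sum over $n=0,1,\dots$, and conjugate. In particular $\Theta(0)=\Psi(0)+\negl$.

\smallskip\noindent{\bf Step 2. Signs.} Let $|\Im z|\le\pi-d^{-0.1}$ and $1\le j\le J$. Apply Cauchy's estimate on circles of radius $1$ if $|\Re z|\ge2$, and of radius $d^{-0.1}/2$ otherwise; inside $|z|\le1$ use the maximum principle. This bounds both $|T_j|e^{1.6|\Re z|}$ and $|U_j|e^{0.6|\Re z|}$ by $(Cjd^{0.1})^{j+1}$. Therefore
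\begin{equation}\label{eq:strip}
\begin{aligned}
\Psi(\eta)&=\tfrac\pi2\sin(\pi\eta)\coth z+O(k^{-1}d^{-0.05}e^{-3|\Re z|/2}),\\
\Theta(\eta)&=\tfrac\pi2\sin(\pi\eta)/\sinh z+O(k^{-1}d^{-0.05}e^{-|\Re z|/2}).
\end{aligned}
\end{equation}
In particular $\Psi(0)\sim b$. On $\R$ let $\Psi^\flat(\eta)=\Psi(\eta)-\frac12\operatorname{sgn}(\eta)r_0(\eta)=O(k^{-1}e^{-3k|\eta|/2})$. Define the real functions
$$E(p)=\frac1{1-p^2}+\int\Psi^\flat(\eta)e^{\pi i\eta p}d\eta,\qquad B(q)=\int\Theta(\eta)e^{\pi i\eta q}d\eta,\qquad f(p)=(1+\cos\pi p)E(p).$$
The main terms of \eqref{eq:strip} are evaluated by
$$\int_0^\infty\frac{\sin\alpha\eta}{e^{2k\eta}-1}d\eta=\frac\pi{4k}\coth\frac{\pi\alpha}{2k}-\frac1{2\alpha},\qquad\int_0^\infty\frac{\sin\alpha\eta}{\sinh k\eta}d\eta=\frac\pi{2k}\tanh\frac{\pi\alpha}{2k}.$$
For the error terms we move the contour to the edge of the strip. With $b'=b(1-d^{-0.1}/\pi)$ this gives
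\begin{align*}
E(p)&=\frac{b\sinh2b}{2\sinh b(1+p)\sinh b(1-p)}+O(d^{-0.05}b^2e^{-2b'|p|}),\\
B(q)&=\frac{b\sinh2b}{2\cosh b(1+q)\cosh b(1-q)}+O(d^{-0.05}b^2e^{-2b'|q|}).
\end{align*}
The main terms dominate for $|p|,|q|\le kd^{0.1}$. Hence
\begin{equation}\label{eq:signs}
E(p)\le-cb^2e^{-2b|p|}\ \ (1<|p|\le kd^{0.1}),\qquad B\ge-\negl,\qquad|f(p)|\le\frac{Ce^{-1.9b|p|}}{1+p^2}.
\end{equation}
Moreover $f(p)=\int\wt f(\omega)e^{\pi i\omega p}d\omega$, where
$$\wt f(\omega)=\tfrac\pi2|\sin\pi\omega|\,1_{|\omega|\le1}+\Psi^\flat(\omega)+\tfrac12\Psi^\flat(\omega-1)+\tfrac12\Psi^\flat(\omega+1).$$
Thus for $|\eta|\le\zeta$,
\begin{equation}\label{eq:ftilde}
\wt f(\eta)=\Psi(\eta)+O(e^{-k}),\qquad\wt f(1+\eta)=\tfrac12\big(\Psi(\eta)-\tfrac12r_0(\eta)\big)+O(e^{-k}).
\end{equation}

\smallskip\noindent{\bf Step 3. Two radial functions.} Let $y_0=1/t_0$ and
$$m(x)=\frac{k-1}\pi\int_{y_0/2}^{2y_0}y^{k-2}e^{-\pi yu}dy=\frac{k-1}\pi\int_{t_0/2}^{2t_0}g_t(x)\,dt .$$
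Then $\|m\|_X\le\poly$ for separated $X$. The image of $m(x)dx$ under $x\mapsto u$ is $W(u)du$, where
$$W(u)=\frac1{\Gamma(k-1)}\int_{ku/2s}^{2ku/s}z^{k-2}e^{-z}dz .$$
So $0\le W\le1$, and $W=1+O(e^{-cd})$ for $|p|\le s/4$. Define real Schwartz functions $F_1,F_2$ by
$$F_1(x)=m(x)f(p),\qquad\ft F_2(\xi)=m(\xi)\int_{-\zeta}^\zeta\Theta(\eta)e^{\pi i\eta q}d\eta=m(\xi)\big(B(q)+\negl\big).$$
Then $\ft F_1(0)=\int f+\negl$ and $F_2(0)=\int B+\negl$, and both are $2\Psi(0)+\negl$. The values $F_1(0)$ and $\ft F_2(0)$ are negligible. Since $F_2$ is an integral of the $\Gamma_{\eta,y}$ with $|\eta|\le y\le2y_0$, we have
\begin{equation}\label{eq:F2}
|F_2(x)|\le\poly e^{-\pi t_0u/4}.
\end{equation}

\smallskip\noindent{\bf Step 4. The range $v\ge1/10$.} In this range any function $\poly e^{-ct_0v}$ is at most $e^{-c'd^{0.52}}e^{-\pi d^{0.51}v}$, and so it is negligible. This is where regularity is used. We claim that, up to a negligible function,
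\begin{equation}\label{eq:high}
\ft F_1(\xi)=m(\xi)B(q)\cos\pi q .
\end{equation}
We start from
$$\ft F_1=\frac{k-1}\pi\int_{y_0/2}^{2y_0}\int_\R\wt f(\omega)e^{-\pi i\omega s}\,\Gamma_{\omega,y}\,d\omega\,\frac{dy}{y^2}.$$
By Lemma \ref{lem:basic}(b), the part $|\omega|\le200y_0$ is negligible. So is the part $200y_0\le|\omega|\le1-\zeta$, where $|\tau|^k\le e^{-k\zeta/2}$. So is the part $|\omega|\ge1+\zeta$, where $|\wt f|\,|\tau|^k\le Ce^{-k(|\omega|-1)/2}$. There remain the part $\omega=1+\eta$ with $|\eta|\le\zeta$, in which we insert \eqref{eq:ftilde}, and its complex conjugate.

Suppose that $|q|>s/4$. For complex $\eta$, and $\tau=1+\eta+iy$, we have
$$|e^{-\pi i\omega s}\Gamma_{\omega,y}|=|\tau|^kg_{|\tau|^2/y}(\xi)\exp\big(\pi(\Im\eta)(s-v/|\tau|^2)\big).$$
Move the segment $[-\zeta,\zeta]$ to height $\operatorname{sgn}(q)/k$. On the new segment the last factor is at most $e^{-cs/k}$. On the two vertical sides it is at most $1$, and $|\Psi-r_0/2|\,|\tau|^k\le Ce^{-k\zeta/2}$ by \eqref{eq:strip}. By Lemma \ref{lem:basic}(a) the contribution is negligible. So is $mB$ in this range.

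Suppose now that $|q|\le s/4$. Put $Y=y/(\omega\tau)$, so that $-1/\tau=-1/\omega+iY$ and $dY=\tau^{-2}dy$. Then
$$\frac{k-1}\pi\int\Gamma_{\omega,y}\frac{dy}{y^2}=\omega^{k-2}e^{-\pi iv/\omega}\,\frac{k-1}\pi\int Y^{k-2}e^{-\pi Yv}dY=\omega^{k-2}e^{-\pi iv/\omega}m(\xi)\big(1+O(e^{-cd})\big).$$
The last step holds because the endpoints of the $Y$-path are $(1+o(1))y_0/2$ and $(1+o(1))2y_0$, near which the integrand is $O(e^{-cd})m(\xi)$. Now $\omega s+v/\omega=2s+q+s(\eta-\eta')-q\eta'$ and $d\eta=\omega^2d\eta'$. By \eqref{eq:FE}, the part $|\eta|\le\zeta$ therefore equals
$$\tfrac12m(\xi)e^{-\pi iq}\Big(\int\Theta(\eta')e^{\pi iq\eta'}d\eta'+\negl\Big)=\tfrac12m(\xi)e^{-\pi iq}\big(B(q)+\negl\big).$$
Since $B$ is real, this proves \eqref{eq:high}. Up to a negligible function, $\ft F_1+\ft F_2$ thus equals $mB(q)(1+\cos\pi q)$ for $v\ge1/10$. By \eqref{eq:signs}, its negative part is negligible there.

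\smallskip\noindent{\bf Step 5. The range $v\le1/10$.} Here $|\ft F_2|\le\poly(2y_0)^k\le e^{-d}e^{-\pi t_0v}$ is negligible, and $\ft F_1=\int f(p)W(u)\Omega(uv)du$. By \eqref{eq:Omega},
$$\Omega(sv)=\exp\big(-\pi t_0v+O(s^2/k^3)\big)\ge Q^{-1}e^{-\pi t_0v}.$$
For $|p|\le s/4$ we also have $\Omega(uv)/\Omega(sv)=\exp(-\lambda p+O(p^2/k^3))$, where $\lambda=(1+o(1))\pi^2v/k\le b/4$. The decay of $f$ in \eqref{eq:signs} gives
$$\frac{\ft F_1}{\Omega(sv)}=\int f(p)e^{-\lambda p}dp+O(k^{-2})=2\Psi(-i\lambda/\pi)+O(k^{-2})=\pi\sinh\lambda\,\cot\frac{k\lambda}\pi+o(1/k)\ge\frac ck .$$
We used \eqref{eq:strip} and the first formula of \eqref{eq:ftilde}, which remains valid for the analytic continuation of $\wt f$ to $|\eta|\le1/k$. Hence $\ft F_1\ge2Q^{-2}e^{-\pi t_0v}$.

\smallskip\noindent{\bf Step 6. The tails.} Let $T=d^{1.05}$ and $F_1^+=F_1+Q^{-21}g_{t_0}\cdot(1+\cos\pi p)$. For $1\le|p|\le T$ we have $g_{t_0}\le2m$ and $e^{-2b|p|}\ge Q^{-20}$, so $F_1^+\le0$. By \eqref{eq:signs} it follows that, for all $|p|\ge1$,
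$$F_1^+\le\negl\cdot m\,e^{-\pi|p|/k}+g_{t_0}e^{\alpha(|p|-T)},\qquad\alpha=d^{-0.995}.$$
For $t\asymp t_0$ and $|\beta|\le\alpha$, define $t'$ by $1/t'=1/t-\beta/\pi$. Then $t'=t+O(d^{0.045})$ and
$$g_te^{\beta p}=g_{t'}\exp\big(\beta k(t-t_0)/\pi+O(d^{0.05})\big).$$
Use this for the first term with $\beta=-\operatorname{sgn}(t-t_0)\pi/k$, and for the second with $\beta=\pm\alpha$, noting that $\alpha T=d^{0.055}$. Together with \eqref{eq:F2}, we get $F_1^++F_2\le F_3$ for $u\ge d/18$ and $|p|\ge1$, where
$$F_3=\negl\cdot\Big(\int_{t_0/3}^{3t_0}g_t\,d\mu(t)+e^{-\pi t_0u/8}\Big),\qquad\mu\ge0,\quad\int e^{|t-t_0|/2}d\mu(t)\le1 .$$
The transform of the integral is at most $e^{-\pi t_0v}$ for $v\le1/10$, and at most $e^{-\pi t_0v/3}$ everywhere. The transform of the last term is $g_{t_0/8}$, and $\|g_{t_0/8}\|_X\le2$.

Thus $F=(F_1+F_2-F_3)/(2\Psi(0))$ satisfies (i)--(iii), with $R=(Q^{-2}e^{-\pi t_0v}-\ft F)_+$. For (iv), note that $g_t(x)(1+u)e^{|x|/d}\le\poly g_{t(1+1/d)}(x)$ for $t\asymp t_0$, and use \eqref{eq:flat}, \eqref{eq:F2} and Lemma \ref{lem:basic}(a). \qed

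\section{Proof of Theorem \ref{thm:rigid}}
We may take $w=0$. Write $\gamma(A)=\sum_{x\in A}\gamma(x)$ for the \emph{mass} of $A$, and put
$$t=t_0/2,\qquad\sigma^2=\frac t{2\pi}=\frac s{2d},\qquad\vs=\sigma^2\sqrt d\asymp d^{1.02},\qquad D=\log^4d,\qquad\omega_1=\frac{\log d}\vs .$$
Under $\gamma(x)dx$ each coordinate has variance $\sigma^2$, and $|x|^2$ has mean $s/2$ and variance $2\vs^2$. We first check that grids imitate this distribution. For a grid $L$ let
$$\cS=\{y\in L:\big||y|^2-s/2\big|\le\vs/D\},\qquad\cT=\{y\in L:\big||y|^2-s/2\big|\le10\vs\}.$$

\begin{lemma}\label{lem:equi}
Let $L$ be any grid, and put $K(\omega,\xi)=\sum_{y\in L}\gamma(y)e^{\pi i\omega|y|^2+2\pi i\xi\cdot y}$.
\begin{enumerate}
\item[(a)] $\gamma(L)-1$ is tiny, and $\sum_{y\in L}\gamma(y)e^{z\cdot y}\le2e^{\sigma^2|z|^2/2}$ for $z\in\R^d$.
\item[(b)] For $|\omega|\le1/2$ and real $\xi$, both $|K(\omega,\xi)|$ and the norm of the kernel $e^{-2\pi i\omega x\cdot y}$ on $\ell^2(L,\gamma)$ are at most $2(1+t^2\omega^2)^{-k/2}+e^{-cd}$. This is tiny for $|\omega|\ge\omega_1$.
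\item[(c)] If $|\omega|\le\omega_1$, $|\Re\xi|\le1/4$ and $|\Im\xi|\le1/\sigma$, then $K(\omega,\xi)$ differs by a tiny amount from the corresponding integral over $\R^d$.
\item[(d)] We have $\gamma(\cS)\asymp1/D$ and $\gamma(\cT)\ge0.95$. The points of $L$ in any slab of width $\sigma/D^2$ have mass $O(D^{-2})$. For $x\in\cT$, $u=s\pm1$ and any unit vector $e\perp x$,
$$\gamma\{y\in L:|x-y|^2=u\}\le\frac C\vs,\qquad\gamma\{y\in\cS:|x-y|^2=u,\ e\cdot y\ge\sigma\}\ge\frac c{\vs D}.$$
\end{enumerate}
\end{lemma}
\begin{proof}
Part (a) follows from Poisson summation and \eqref{eq:RM}, after completing the square. So does (c), since the term of $\xi'\in L_0\setminus0$ in the Poisson sum is $O(e^{-t|\xi'|^2})$.

For (b), let $Y=1/t+t\omega^2$ and let $\theta$ be the theta function of $L_0$. A Gaussian sum over a coset is at most the sum over the lattice, so Poisson summation gives $|K|\le(tY)^{-k/2}\theta(Y)$. The operator times its adjoint has kernel bounded by $\sum_{\xi'\in L_0}e^{-\pi t|\omega(x-x')+\xi'|^2}$. Multiply this by $\gamma(x')$, and sum first over $x'$ and then over $\xi'$. The result is at most $t^{-k}\theta(1/Y)\theta(Y)=(tY)^{-k}\theta(Y)^2$. By Schur's test, the norm is also at most $(tY)^{-k/2}\theta(Y)$. Now apply \eqref{eq:RM} for $Y\le\kappa$, and $\theta(Y)=Y^k\theta(1/Y)\le2Y^k$ for $Y\ge\kappa$.

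Since $|x-y|^2-u$ is even for $x,y\in L$, we have
\begin{equation}\label{eq:circle}
1_{|x-y|^2=u}=\int_{-1/2}^{1/2}e^{\pi i\omega(|x-y|^2-u)}d\omega .
\end{equation}
With (b), this gives the bound $C/\vs$ in (d). As $\omega_1|x|=o(1)$, parts (b) and (c) also show that the measures $\sum_{|x-y|^2=u}\gamma(y)\delta_y$ and $2\gamma(y)\delta(|x-y|^2-u)dy$ have transforms that differ by a tiny amount on $|\xi|\le1/8$. Project both measures to the coordinates $y_1=x\cdot y/|x|$ and $y_2=e\cdot y$. Then convolve with a fixed Schwartz probability density on $\R^2$ whose transform is supported in $|\xi|\le1/8$. The results differ by a tiny amount.

For $y_1,y_2=O(\sigma)$ the continuous measure has density $\asymp\sigma^{-2}\vs^{-1}$, because the other $d-2$ coordinates must have a prescribed squared norm $s/2+O(\vs)$. On our sphere, $y\in\cS$ means that $y_1$ lies in an interval of length $\asymp\sigma/D$ within $O(\sigma)$ of $0$. Since $\sigma/D\ge d^{1/4}$, the convolution costs only a tiny error, and the lower bound follows. The first three claims of (d) follow from the same smoothing in one variable, applied to $|y|^2$ and to a linear form.
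\end{proof}

\noindent{\bf Step 1. An abstract even lattice.} By Lemma \ref{lem:basic}(c), $X\setminus dB_d$ has negligible mass. Let $n=d^{30}$ and $\eta=Q^{-1/3}$. Sample $x_0,\dots,x_{n+1}$ independently from $X\cap dB_d$, with probabilities proportional to $\gamma$. Since $S(0)\le1/Q$, all their squared distances are within $\eta$ of $2\Z$, except with tiny probability. Put $z_i=x_i-x_0$. Rounding $(z_i\cdot z_j)$ gives a symmetric integer matrix with even diagonal. Let $M$ be $\Z^{n+1}$ modulo its kernel. This is a nondegenerate, possibly indefinite, even lattice with generators $e_i$ and bilinear form $(\cdot,\cdot)$.

Let $r$ be the rank of $M$. Distinct subset sums of $r$ independent $e_i$ pair differently with some $e_j$. The corresponding sums of the $z_i$ are therefore at least $1/(4d)$ apart. Hence $2^r\le(1+16d^2r)^d$, and $r\le d^2$.

Choose $r$ of the $e_i$ spanning a parallelepiped of maximal volume. Every $e_j$ is a real combination of them with coefficients in $[-1,1]$. They span a sublattice of index at most $(5d^4)^{r/2}$, so together with at most $d^3$ further $e_i$ they generate $M$. By symmetry, these choices can be made without using $e_{n+1}$, except with probability $2d^3/n$. We may therefore fix $x_0,\dots,x_n$ so that all of the above holds for every $x=x_{n+1}$ in a set $X'\subset X\cap dB_d$ with $\gamma(X')\ge1-d^{-25}$.

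Now $M=\Z^n/\ker\mathsf G$ does not depend on $x$; here $\mathsf G$ is the rounded $n\times n$ matrix. Embed $M$ in $(\ker\mathsf G)^\perp\subset\R^n$ by orthogonal projection, and put $Zm=\sum m_iz_i$. With $\eta_1=2n\eta$,
$$|(m,m')-Zm\cdot Zm'|\le\eta_1|m||m'| .$$
Each $x\in X'$ gives an element $m_x\in M$ with $|m_x|\le d$. It satisfies $(\mathsf Gm_x)_i=(x-x_0)\cdot z_i+O(\eta)$ and $(m_x,m_x)=|x-x_0|^2+O(\eta)$. Expanding the square gives
$$|x-x_0-Zm_x|^2\le\poly\eta .$$
In particular $x\mapsto m_x$ is injective.

\smallskip\noindent{\bf Step 2. An approximate grid.} Make $M$ Euclidean with the form $\mathfrak q(m)=|Zm|^2+\eta^{1/4}|m|^2$, and let $A=\eta^{-1/2}$. We have $|(m,m)|\le\mathfrak q(m)$. We claim that a sublattice $M'$ of rank $j$, on which $(\cdot,\cdot)$ has a radical of rank $i$, satisfies
\begin{equation}\label{eq:det}
{\det}_{\mathfrak q}M'\ge A^{\,i+\max(0,\,j-i-d)} .
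\end{equation}
On the span of the radical, $|Zm|^2\le\eta_1|m|^2$, and so $|\mathsf Gm|^2\le\mathfrak q(m)/A$. As $\mathsf G$ maps $M$ injectively to $\Z^n$, the radical has determinant at least $A^i$. The quotient of $M'$ by the radical lies in the $\mathfrak q$-orthogonal complement, and there $(\cdot,\cdot)$ has a nonzero integer determinant. Its eigenvalues relative to $\mathfrak q$ lie in $[-1,1]$. At least $j-i-d$ of them have modulus at most $1/A$, because $\ker Z$ has codimension at most $d$. This proves \eqref{eq:det}.

Let the real vector $m_*$ minimize $|Zm+x_0|^2+\eta^{1/4}|m|^2$. For $x\in X'$ we have
\begin{equation}\label{eq:weight}
t^k\gamma(x)\le(1+o(1))e^{-\pi\mathfrak q(m_x-m_*)/t}.
\end{equation}
We use the canonical filtration of $(M,\mathfrak q)$ \cite{Gr}. Its successive quotients are semistable, with increasing slopes $\alpha=\det^{1/\mathrm{rank}}$. If all slopes of a lattice are at least $\alpha$, its sublattices of rank $j$ have $\det\ge\alpha^j$. Passing to the dual inverts the slopes.

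Let $M_1\subset M_2$ collect the slopes $\alpha\le t^{1/2}$ and $\alpha\le t^{3/2}$ respectively, and let $r_1\le r_2$ be their ranks. We bound $\sum e^{-\pi\mathfrak q/t}$ on each piece by \eqref{eq:RM}.
\begin{itemize}
\item On $M_1$ it is $(1+o(1))t^{r_1/2}(\det M_1)^{-1/2}$, by Poisson summation.
\item On a quotient of rank $j$ and slope $\alpha\in(t^{1/2},t^{3/2}]$, it is at most $\frac32\max(1,\kappa t/\alpha)^{j/2}\le(t/\sqrt\alpha)^{j/2}$.
\item On $M/M_2$ it exceeds $1$ by a tiny amount, even with $4t$ in place of $t$.
\end{itemize}
The sum over any translate of $M$ is at most the product of these sums. So \eqref{eq:weight} gives
$$(1-o(1))\,t^{d/2}\le t^{r_2/2}(\det M_1)^{-1/2}(\det M_2/M_1)^{-1/4}.$$
By \eqref{eq:det}, $\det M_1\ge1$ and $\det M_2\ge A^{\max(0,r_2-d)}$. This forces $r_2=d$, then $M_2=M_1$, and then $\det M_1=1+o(1)$.

By \eqref{eq:det} again, $(\cdot,\cdot)$ is nondegenerate on $M_1$. Its determinant is thus $\pm1$, and its eigenvalues relative to $\mathfrak q$ have modulus $1-o(1)$. Since $(m,m)\ge-\mathfrak q(m)/A$, they are positive. Hence $M_1$ is an even unimodular lattice of rank $d$, and on it $Z$ is within $O(1/A)$ of an isometry.

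Among the cosets of $M_1$, take one nearest to $m_*$. The distance from $m_*$ to any other coset is at least half the distance between the two cosets. By \eqref{eq:weight} and the first and third bounds above, the points $x$ with $m_x$ in the other cosets have tiny mass. We conclude:

\smallskip\emph{There is a grid $L$, and a matching of points of $L$ with points of $X\cap dB_d$ at distance at most $Q^{-c}$, that leaves unmatched a mass of at most $d^{-20}$ in each of $L$ and $X$.}

\smallskip\noindent{\bf Step 3. The displacement.} Let $\cG$ be the set of matched points of $\cS$, and let $x+\phi(x)\in X$ be the partner of $x\in\cG$. Move $X$ by a rigid motion that minimizes $\sum_\cG\gamma|\phi|^2$, keeping $L$ and $\gamma$ fixed. By Lemma \ref{lem:equi}(d), most of the mass of $\cG$ lies outside any given slab of width $\sigma/D^2$. So the motion moves the points of $dB_d$ by at most $\poly Q^{-c}$. By minimality,
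\begin{equation}\label{eq:normal}
\sum_\cG\gamma\,\phi=0,\qquad\sum_\cG\gamma\,x\otimes\phi\ \text{ is symmetric.}
\end{equation}
Write $\alpha(x)=x\cdot\phi(x)$ and $\varphi(x)=\phi(x)-\alpha(x)x/|x|^2$, so that $\varphi(x)\perp x$. Put
$$\ba(x)=(\alpha(x),-\sigma\varphi(x))\in\R^{d+1},\qquad A_x(y)=\alpha(x)-\varphi(x)\cdot y=\ba(x)\cdot(1,y/\sigma).$$
Let $\|\ba\|^2=\sum_\cG\gamma|\ba|^2$ and $\lambda=\max_\cG|\ba|$. Note that $\sigma|\phi|\le|\ba|$. Finally let
$$\Delta(x,y)=|x+\phi(x)-y-\phi(y)|^2-|x-y|^2 .$$
If $|x-y|^2=s\pm1$, then $x\cdot y=O(\vs)$ and $|\Delta|<2$. Because of the gap,
\begin{equation}\label{eq:edge}
\pm\Delta\ge0,\qquad\tfrac12\Delta=A_x(y)+A_y(x)+O(d^{-1/2})\big(|\ba(x)|+|\ba(y)|\big).
\end{equation}
Let $\Sigma$ denote the sum over $x,y\in\cG$ with weights $\gamma(x)\gamma(y)$, and let $\Sigma^\pm$ be its restriction to $|x-y|^2=s\pm1$.

\smallskip\noindent{\bf Step 4. An inequality of Korn type.} We claim that
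\begin{equation}\label{eq:korn}
\Sigma^+\Delta^2\ge\frac{c\|\ba\|^2}{\vs D}.
\end{equation}
Apply Lemma \ref{lem:equi}(d), with $e$ parallel to $\varphi(x)$ and oriented so that the two terms of $A_x(y)$ have the same sign. This gives $\Sigma^+A_x(y)^2\ge c\|\ba\|^2/(\vs D)$. The square of the error in \eqref{eq:edge} contributes $O(\|\ba\|^2/(\vs d))$. So it suffices to prove that
\begin{equation}\label{eq:cross}
\Sigma^+A_x(y)A_y(x)\ge-o\big(\|\ba\|^2/(\vs D)\big).
\end{equation}

Insert \eqref{eq:circle}. The function $A_x(y)A_y(x)$ is a sum of $(d+1)^2$ products of a function of $x$ and a function of $y$, each of norm at most $\poly\|\ba\|$. By Lemma \ref{lem:equi}(b) we may restrict to $|\omega|\le\omega_1$. There $e^{\pi i\omega(|x|^2+|y|^2-s-1)}=1+O(D^{-1}\log d)$. By Lemma \ref{lem:equi}(a) and (d),
$$\Sigma|A_x(y)A_y(x)|\le\Sigma A_x(y)^2\le C\|\ba\|^2D^{-1}\log d .$$
Dropping the factor therefore costs $O(\|\ba\|^2\log^3d/(\vs D^2))$, which is acceptable. We are left with
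$$\int_{-\omega_1}^{\omega_1}\Sigma\,A_x(y)A_y(x)\cos(2\pi\omega x\cdot y)\,d\omega .$$
Write the cosine as $e^{-2\pi^2\omega^2\vs^2}+G_x(y)$. The constant multiplies
$$\Sigma A_x(y)A_y(x)=\Big(\sum_\cG\gamma\alpha\Big)^2-2\Big(\sum_\cG\gamma\alpha x\Big)\cdot\Big(\sum_\cG\gamma\varphi\Big)+\operatorname{tr}\Big[\Big(\sum_\cG\gamma\,x\otimes\varphi\Big)^2\Big].$$
By \eqref{eq:normal} the last matrix is symmetric, so the trace is nonnegative. Also $\sum\gamma\varphi=-\sum\gamma\alpha x/|x|^2$. Testing the two vectors against unit vectors shows that the middle term is $O(\|\ba\|^2/d)$.

For the remaining part, Cauchy--Schwarz in $y$ gives
$$\big|\Sigma A_x(y)A_y(x)G_x(y)\big|^2\le\|\ba\|^2\sum_{x,x'\in\cG}\gamma(x)\gamma(x')(1+d\rho)\,\mathcal J(x,x'),$$
where $\rho=x\cdot x'/(d\sigma^2)$ and $\mathcal J=\sum_{y\in L}\gamma\,G_xG_{x'}A_xA_{x'}$. By Lemma \ref{lem:equi}(c) and Cauchy's estimates, we may compute $\mathcal J$ as an expectation over a Gaussian vector $y$. The error is a tiny multiple of $|\ba(x)||\ba(x')|$. Let $U=2\pi\omega x\cdot y$, and use primes for values at $x'$. Terms odd in $y$ vanish. Since $\varphi\perp x$ and $\varphi'\perp x'$, Gaussian integration by parts gives
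$$\mathcal J=(\alpha\alpha'+\sigma^2\varphi\cdot\varphi')\,\mathbb E[G_xG_{x'}]+4\pi^2\omega^2\sigma^4(\varphi\cdot x')(\varphi'\cdot x)\,\mathbb E[\sin U\sin U'].$$
Here $\omega^2\sigma^4\le(\log d)^2/d$ and $\mathbb EG_x=O(d^{-1/2}\log^2d)$. Also
$$0\le\operatorname{Cov}(\cos U,\cos U')\le\operatorname{Cov}(U,U')^2=O(\rho^2\log^4d).$$
Use $2ab\le a^2+b^2$, symmetry, and Lemma \ref{lem:equi}(a) in the variable $x'$. In that variable $\rho$ and $\varphi\cdot x'$ are subgaussian, at scales $d^{-1/2}$ and $|\ba(x)|$. The double sum is thus at most $d^{-1/2}(\log d)^{O(1)}\|\ba\|^2$. After integration in $\omega$, both parts are at least $-d^{-1/5}\|\ba\|^2/\vs$. This proves \eqref{eq:cross} and \eqref{eq:korn}.

\smallskip\noindent{\bf Step 5. The displacement vanishes.} The two ends of the gap push $\Delta$ in opposite directions, while $\Sigma^+$ and $\Sigma^-$ are almost the same sum. By \eqref{eq:edge} and \eqref{eq:circle},
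$$\Sigma^+|\Delta|\le\Sigma^+\Delta-\Sigma^-\Delta=\int_{-1/2}^{1/2}(e^{-\pi i\omega}-e^{\pi i\omega})\,\Sigma\,\Delta\,e^{\pi i\omega(|x-y|^2-s)}d\omega\le C\omega_1^2\|\ba\| .$$
For $|\omega|\le\omega_1$ we used $\Sigma|\Delta|\le C\|\ba\|$. For $|\omega|\ge\omega_1$ we used Lemma \ref{lem:equi}(b): $\Delta$ is a sum of $O(d)$ products of a function of $x$ and a function of $y$, whose norms multiply to at most $\poly\|\ba\|$.

By Lemma \ref{lem:equi}(a), $|\Delta|\le C\lambda\log d$ outside a set of pairs of tiny mass, and $|\Delta|\le C\sqrt d\lambda$ always. So $\Sigma^+\Delta^2$ is at most $C\lambda\omega_1^2\|\ba\|\log d$ plus a tiny multiple of $\lambda^2$. With \eqref{eq:korn} this gives
\begin{equation}\label{eq:L2}
\|\ba\|\le C\lambda(\log d)^7/\vs .
\end{equation}

Choose $x\in\cG$ with $|\ba(x)|=\lambda$, and $\epsilon=\pm1$ with $\epsilon\alpha(x)\ge0$. By Lemma \ref{lem:equi}(d), the points $y\in\cG$ with
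$$|x-y|^2=s-\epsilon,\qquad\epsilon A_x(y)\ge|\ba(x)|$$
have mass at least $c/(\vs D)$. For these points $\epsilon\Delta\le0$. As $|A_y(x)|\le C\sqrt d\,|\ba(y)|$, \eqref{eq:edge} forces $|\ba(y)|\ge c\lambda/\sqrt d$. Thus $\|\ba\|^2\ge c\lambda^2/(d\vs D)$. Since $\vs\asymp d^{1.02}$, this contradicts \eqref{eq:L2} unless $\lambda=0$. Therefore $\cG\subset X$.

Now let $x\in\cT$ be arbitrary, and suppose that $x+\phi\in X$ with $|\phi|\le d^{-2}$. Then \eqref{eq:edge} still holds for $y\in\cG$, with $\ba(y)=0$. The same choice of $y$ gives $\phi=0$.

\smallskip\noindent{\bf Step 6. Conclusion.} Undo the rigid motion, carrying $L$ along. This changes masses by tiny amounts. We have shown that $\gamma(X\cap L)\ge0.9$.

A point $x$ as in \eqref{eq:intruder} is at distance at least $d^{-2}$ from $L$, by Step 5. Write $x=\ell+\phi$, with $\ell$ a nearest point of $L$. As $y$ ranges over $L$, $e^{\pi i|x-y|^2}$ is a constant multiple of $e^{-2\pi i\phi\cdot y}$. By Poisson summation and \eqref{eq:RM},
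\begin{equation}\label{eq:char}
|K(0,\xi)|\le e^{-\pi t\operatorname{dist}(\xi,L_0)^2}+\text{tiny}\qquad(\xi\in\R^d).
\end{equation}
So $\sum_{y\in L}\gamma(y)(1-\cos\pi|x-y|^2)\ge2d^{-4}$, and the matching gives \eqref{eq:intruder}.

Let $L'\ne L$ be another grid. Some nontrivial character of $L_0$ is then constant on $L\cap L'$. Replacing it by a power, we may assume that its frequency is at distance at least $0.4$ from $L_0$. By \eqref{eq:char}, $\gamma(L\cap L')\le\frac12+o(1)$, and hence $\gamma(X\cap L')\le0.7$. This proves uniqueness. Finally, the gradient of $w\mapsto\sum_{x\in X\cap L}\gamma(x-w)$ is $O(1/\sigma)$ by Lemma \ref{lem:equi}(a). So good points at distance at most $1$ have the same grid. \qed

\section{Proof of Theorem \ref{thm:gap}}
Let $X$ be periodic and regular, with a gap at $s$. We observe it through a very wide window. Put
$$H=Q^{50},\qquad\psi(x)=(2H)^{-k}\prod_{j=1}^d\operatorname{sech}(x_j/H).$$
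Then $d\mu=\psi^2dx$ is a log-concave probability measure, $|\nabla\log\psi|\le\sqrt d/H$ and $\|\nabla^2\log\psi\|\le H^{-2}$. Below, $\ep$ denotes a quantity $\poly H^{-2}$.

\smallskip\noindent{\bf Step 1. $F$ is almost flat on grids.} Let $L$ be a separated grid. We claim that
\begin{equation}\label{eq:repro}
\sum_{x\in L}F(y-x)\psi(x)=(1+O(\ep))\psi(y)\qquad(y\in\R^d).
\end{equation}
Testing $\|R\|_L$ on characters restricted to large boxes shows that $\sum_{\xi\in L_0}R(\xi+\zeta)\le\|R\|_L=\negl$ for all $\zeta\in\R^d$. By Theorem \ref{thm:F}(i)--(iii) and Poisson summation, $\sum_{x\in L_0\setminus0}|F(x)|=\negl$. A second Poisson summation gives $\sum_{\xi\in L_0}\ft F(\xi+\zeta)=1+\negl$. By (iv), $\ft F(\zeta)=1+\negl+O(\poly|\zeta|^2)$. Using (iii) again,
$$\sum_{\xi\in L_0\setminus0}|\ft F(\xi+\zeta)|\le\poly|\zeta|^2+\negl .$$
Hence $P(\zeta)=\sum_{x\in L}F(y-x)e^{-2\pi i\zeta\cdot(y-x)}$ equals $1+\negl+O(\poly|\zeta|^2)$. Its second derivatives are at most $\poly$, by (iv). Taking $|\zeta|=1/H$ gives $|\nabla P(0)|\le\poly/H$. Now \eqref{eq:repro} follows from (iv) and the expansion
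$$\psi(x)/\psi(y)=1+\nabla\log\psi(y)\cdot(x-y)+O\big(dH^{-2}|x-y|^2e^{|x-y|/d}\big).$$

\smallskip\noindent{\bf Step 2. Comparison with a grid.} For a separated grid $L$, let
$$I=\sum_{X\setminus L}\psi^2,\qquad V=\sum_{L\setminus X}\psi^2,\qquad\cE=\int\big(S+(h-h_L)^2\big)d\mu .$$
Here $h_L(w)=\sum_{x\in L}\gamma(x-w)$, which is $1+\negl$ by \eqref{eq:flat}. We claim that
\begin{equation}\label{eq:compare}
Q^{-22}\cE\le V-I+\ep(I+V).
\end{equation}
The point is that the error is proportional to the weight of the defects.

Let $\mathfrak x=\sum_{x\in X}\psi(x)\delta_x$, $\mathfrak l=\sum_{x\in L}\psi(x)\delta_x$ and $\nu=\mathfrak x-\mathfrak l$. Let $\langle\cdot,\cdot\rangle$ be the bilinear form with kernel $F(x-y)$. We compute $\langle\mathfrak x,\mathfrak x\rangle-\langle\mathfrak l,\mathfrak l\rangle$ in two ways.

First, the pairs inside $X\cap L$ cancel. The remaining off-diagonal pairs in $L$ contribute $O(\ep V)$, by \eqref{eq:repro} and because $F\le0$ on them. For the remaining pairs in $X$ we use (ii) and $g_{t_0}=\gamma*\gamma$, noting that pairs in $L$ add nothing to $S$. This gives
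$$\langle\mathfrak x,\mathfrak x\rangle-\langle\mathfrak l,\mathfrak l\rangle\le I-V+O(\ep)(I+V)-\tfrac12Q^{-21}\int S\,d\mu .$$
Second, by \eqref{eq:repro}, (iii), and the regularity of $X$ and $L$,
$$\langle\mathfrak x,\mathfrak x\rangle-\langle\mathfrak l,\mathfrak l\rangle=2\langle\mathfrak l,\nu\rangle+\langle\nu,\nu\rangle\ge2(I-V)-O(\ep)(I+V)+Q^{-2}\|\gamma*\nu\|_2^2 .$$
It remains to compare $\gamma*\nu$ with $\psi\,(h-h_L)$. Their difference is at most $\poly H^{-1}g_{t'}*|\nu|$, where $t'=(1+1/d)t_0/2$. Testing (i)--(iii) on nonnegative weights shows that $N_X(t_0)$ and $N_L(t_0)$ are at most $2Q^2$. So the squared $L^2$ norm of the difference is at most $\ep Q^2(I+V)$. This proves \eqref{eq:compare}.

On bad points $S+(h-h_L)^2\ge Q^{-2}/4$, and everywhere $h\le3+(h-h_L)^2$. Thus
\begin{equation}\label{eq:bad}
\int_{\rm bad}(1+h)\,d\mu\le CQ^2\cE .
\end{equation}

\smallskip\noindent{\bf Step 3. A nearly full window is dominated by one grid.} Put
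$$\mathcal M(z)=\sum_{x\in X}\psi(x-z)^2,\qquad\mathcal M_L(z)=\sum_{x\in L}\psi(x-z)^2 .$$
The transform of $\psi^2$ is at most $C^de^{-H|\xi|}$. So for every grid $L$, the Fourier series of $\mathcal M_L$ shows that $\mathcal M_L-1$ and $\mathbf v_L=\nabla(\nabla^2)^{-1}(\mathcal M_L-1)$ are uniformly negligible.

Suppose that $\mathcal M(0)>1-H^{-2}$. Apply \eqref{eq:compare} to any separated grid; one exists by the Conway--Thompson theorem. Here $V-I=1-\mathcal M(0)+\negl$ and $I+V\le\mathcal M(0)+2$. So $\cE\le C\ep Q^{22}$, and $\mu(\rm bad)$ is at most $C\ep Q^{24}=o(1/(dH))$.

Let $O_L$ be the set of good $w$ with $L(w)=L$. By Theorem \ref{thm:rigid}, these sets are at mutual distance at least $1$. We use the isoperimetric inequality for log-concave measures (\cite{KLS}, \cite[Theorem 2.5]{LV}). For the centered measure $\mu$ and sets $A_1,A_2$ at distance at least $1$, it says that
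$$\mu(A_1)\mu(A_2)\le C\Big(\int|x|\,d\mu\Big)\,\mu\big(\R^d\setminus(A_1\cup A_2)\big).$$
Here $\int|x|d\mu\le C\sqrt dH$. If every $O_L$ had measure at most $1/2$, we could group them into two sets of measure at least $1/5$, which is impossible. So one grid $L$ has $\mu(O_L)>1/2$, and then
\begin{equation}\label{eq:iso}
\mu(\R^d\setminus O_L)\le C\sqrt dH\,\mu({\rm bad})=o(1).
\end{equation}
Since $\gamma*\psi^2=(1+o(1))\psi^2$, we get $\sum_{X\cap L}\psi^2\ge0.8$. This grid is separated. Otherwise $X\cap L$ and its translate by a short vector of $L_0$ would be disjoint subsets of $L$, each of $\psi^2$-weight at least $0.7$.

From now on $I,V,\cE$ refer to this $L$. For every $x$, a fixed positive part of the integral $\int\gamma(x-w)dw$ comes from $\big||x-w|^2-s/2\big|\le4s/\sqrt d$. Use \eqref{eq:intruder} for $w\in O_L$, and then \eqref{eq:bad} and \eqref{eq:iso}:
$$I\le C\int_{O_L}d^4S\,d\mu+C\int_{\R^d\setminus O_L}h\,d\mu\le\poly Q^2H\,\cE .$$
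By the choice of $H$, this gives $Q^{-22}\cE\ge3\ep I$. Then \eqref{eq:compare} yields $(1+\ep)(V-I)\ge\ep I$. Thus $V\ge I$, with equality only if $I=V=0$.

Translating the window, we have proved the following. If $\mathcal M(z)>1-H^{-2}$, there is a grid $L_z$ such that
\begin{equation}\label{eq:point}
\mathcal M(z)\le\mathcal M_{L_z}(z),\quad\text{with equality only if }X=L_z .
\end{equation}
This grid is determined by the condition $\mu(O_{L_z}-z)>1/2$, so it is locally constant in $z$.

\smallskip\noindent{\bf Step 4. Averaging.} Let $\chi:\R\to[0,1]$ be smooth, with $|\chi'|\le CH^2$, equal to $0$ below $1-\frac34H^{-2}$ and to $1$ above $1-\frac12H^{-2}$. The vector field $\mathbf v(z)=\chi(\mathcal M(z))\,\mathbf v_{L_z}(z)$ is smooth and has the periods of $X$. If $X$ has $\rho$ points per unit volume, then $\rho-1$ is the mean of
$$\mathcal M-1-\operatorname{div}\mathbf v .$$
Where $\mathcal M\ge1-\frac12H^{-2}$, this function equals $\mathcal M-\mathcal M_{L_z}\le0$. Elsewhere $|\nabla\mathcal M|\le1$, so $\operatorname{div}\mathbf v$ is negligible and the function is negative. Hence $\rho\le1$. If $\rho=1$, the function vanishes identically, and \eqref{eq:point} shows that $X$ is a grid. The converse is clear. \qed

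\section{Proof of Theorems \ref{thm:main} and \ref{thm:one}}
Rescale so that $2r=\sqrt a$. Then $X$ is separated, and avoiding $I_m(a)$ means having a gap at $2m+1$. The bound \eqref{eq:bound} says that $X$ has at most one point per unit volume.

For Theorem \ref{thm:main} we may assume that $X$ is periodic, by \cite[Proposition 8]{GV}. Lemma \ref{lem:basic}(c) and Lemma \ref{lem:crude} at $2m_1+1$ give $N_X(d^{0.49})\le2e^{0.152d}$. Lemma \ref{lem:crude} at $2m_2+1$ then gives
$$N_X(d^{0.51})\le\exp(C\sqrt d\log d)+2e^{-0.001d}.$$
So $X$ is regular, and Theorem \ref{thm:gap} applies.

For Theorem \ref{thm:one}, let $X$ have period lattice $\Lambda$ and $\rho$ points per unit volume. By Poisson summation and the count in the proof of Lemma \ref{lem:basic}(a),
$$N_X(d^{0.51})\le\rho\sum_{\xi\in\Lambda^*}e^{-\pi d^{0.51}|\xi|^2}\le2\rho .$$
Testing on constant weights in large cubes gives $N_X(t)\ge\rho$ for all $t$. Lemma \ref{lem:crude} at $s$ now yields $\rho\le\exp(Cd^{0.48}\log d)+2e^{-0.153d}\rho$. So $X$ is again regular, and Theorem \ref{thm:gap} finishes the proof. \qed

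\end{document}
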